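# On the Approximability of the Least Core for Submodular Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the least core of a cooperative game with submodular profits, or equivalently supermodular costs, can be approximated. Schulz and Uhan showed how to find an allocation whose largest excess is at most twice the optimum. We show that the right factor is $1+1/\sqrt2\approx1.707$. Any smaller constant factor requires exponentially many value queries, and cannot be achieved in polynomial time for games given by circuits unless NP = RP. We complement this with a deterministic algorithm that achieves $1+1/\sqrt2+\epsilon$ using $O(n/\epsilon^2)$ queries. The corresponding threshold for estimating the least core value is 2.

## 1 Introduction

Suppose several firms pool their customer data and must divide the revenue it earns. Their records overlap, so each firm adds less to a large pool than to a small one. However the revenue is divided, some group of firms could earn more on its own. The best one can do is to make the largest such complaint small.

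A *cooperative game* consists of a set $N$ of $n\ge2$ players and a function $\nu:2^N\to\mathbb Q$ with $\nu(\varnothing)=0$. The game is *submodular* if the marginal value $\nu(S+i)-\nu(S)$ of a player $i\notin S$ never increases as $S$ grows. An *allocation* is a vector $x\in\mathbb R^N$ with $x(N)=\nu(N)$, where $x(S):=\sum_{i\in S}x_i$. The *excess* of a coalition $S$ is $e(S,x):=\nu(S)-x(S)$. Put
$$\mu(x):=\max_{S\subseteq N}e(S,x),\qquad z(\nu):=\min\{\mu(x):x\text{ is an allocation}\}.$$
The number $z(\nu)$ is the *least core value*, and the allocations attaining it form the *least core* [14]. Following Schulz and Uhan [17], we say that an allocation lies in the *$\rho$-approximate least core* if $\mu(x)\le\rho\, z(\nu)$.

The coalitions $\varnothing$ and $N$ are usually omitted from the maximum. For submodular games this makes no difference, since $e(S,x)+e(N\setminus S,x)\ge0$. Changing all signs turns a submodular profit game into a supermodular cost game, such as the sharing of a congested machine. Our results apply to both.

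Schulz and Uhan proved that approximating $z(\nu)$ within a factor below $17/16$ is NP-hard [16]. They gave a 3-approximation for $z(\nu)$ and an algorithm for finding an allocation in the 2-approximate least core [17]. To our knowledge, the factor 2 for allocations has not been improved, and no constant-factor lower bound for that problem was known. We close both gaps.

We use two input models. In the first, a *value query* returns $\nu(S)$ for a chosen $S$. In the second, the input is a Boolean circuit computing $\nu$, which is promised to be submodular. Randomized algorithms must succeed with probability at least $2/3$. Our lower bound is proved in Section 2.

**Theorem 1.** *Fix $0<\epsilon<1/2$ and consider the problem of finding an allocation in the $(1+1/\sqrt2-\epsilon)$-approximate least core of a submodular game.*

1. *Every randomized algorithm needs $2^{\Omega(n)}$ value queries on some game with $n$ players, for even $n$.*
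2. *For games given by circuits, there is no randomized polynomial-time algorithm unless NP = RP.*

*Both statements hold even for non-negative, non-decreasing games.*

In Section 3 we match this bound.

**Theorem 2.** *For every $0<\epsilon\le1$, an allocation in the $(1+1/\sqrt2+\epsilon)$-approximate least core of a submodular game can be found deterministically, with $O(n/\epsilon^2)$ value queries and in time polynomial in $n$, $1/\epsilon$ and the encoding length of the values.*

The same tools show that estimating the optimum is strictly harder than finding a good allocation.

**Theorem 3.** *Fix $0<\epsilon<1/2$.*

1. *A number in $[z(\nu),(2+\epsilon)z(\nu)]$ can be computed deterministically in polynomial time with $O(n/\epsilon^2)$ value queries.*
2. *Both lower bounds of Theorem 1 hold for computing a number in $[z(\nu),(2-\epsilon)z(\nu)]$.*

### 1.1 Related Work

The papers [16, 17] are the closest to ours. They also treat two special classes: the least core value of scheduling games admits a fully polynomial approximation scheme, and matroid profit games can be solved exactly. Chen, Shan, Sun and Zhang [4] study truncated submodular profits. For *supermodular* profits, a coalition of largest excess can be found by submodular minimization, and the least core is tractable [7, 13]. Sampling methods for the least core have been developed for applications in machine learning [11, 20].

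Finding a coalition of largest excess in a submodular game is an unconstrained submodular maximization problem. For that problem, Feige, Mirrokni and Vondrák [8] proved that the factor 2 cannot be beaten, and Buchbinder, Feldman, Naor and Schwartz [3] attained it. The constant in Theorem 3 is therefore the expected one, and our proof of its lower bound uses the hard function of [8] unchanged. That function says nothing about allocations, because the uniform allocation is optimal for it. For Theorem 1 we replace its even perturbation by an odd one, and show that every good allocation reveals the hidden partition. The argument belongs to the symmetry gap method [8, 19]. The passage from queries to circuits through list decoding is due to Dobzinski and Vondrák [5].

Our algorithm is a discrete relative of the measured continuous greedy algorithm [9], and each of its rounds resembles the locally greedy algorithm of Fisher, Nemhauser and Wolsey [10]. Maintaining several solutions in order to avoid randomness appears in [1, 2]. Averaging marginal values over coalitions of growing size goes back to Owen's formula for the Shapley value [15].

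### 1.2 Marginal Vectors and Uniform Covers

For $w\in\mathbb Q^N$, replacing $\nu(S)$ by $\nu(S)+w(S)$ and $x$ by $x+w$ preserves submodularity and all excesses. We may therefore assume throughout that
$$\nu(N)=0.$$

An ordering of the players defines a *marginal vector* $g$, in which each player receives its marginal value with respect to its predecessors. For submodular $\nu$ we have $g(S)\le\nu(S)$ for all $S$, with equality when $S$ is an initial segment of the ordering [6].

A list of coalitions, possibly with repetitions, is a *$j$-cover* if every player belongs to exactly $j$ of them.

**Lemma 4.** *Let $\nu$ be submodular with $\nu(N)=0$, and let $T_1,\dots,T_M$ be a $j$-cover. Then*

1. *$\sum_l\nu(T_l)\le M\,z(\nu)$;*
2. *$\sum_l\nu(T_l\cup S)\ge(M-j)\,\nu(S)$ for every $S\subseteq N$.*

*Proof.* Let $x$ be in the least core. Then $\sum_l x(T_l)=j\,x(N)=0$, so summing the inequalities $e(T_l,x)\le z(\nu)$ gives (1).

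For (2), let $g$ be a marginal vector of an ordering that lists $S$ first. Then $g(S)=\nu(S)$ and $g(N\setminus S)=-\nu(S)$. Hence
$$\sum_l\nu(T_l\cup S)\ge\sum_l g(T_l\cup S)=M\,g(S)+j\,g(N\setminus S)=(M-j)\,\nu(S).\qquad\square$$

Two constants recur below:
$$\theta:=2-\sqrt2,\qquad\tau:=\sqrt2-1.$$
They satisfy $1/\theta=1+1/\sqrt2$ and $\theta=1-\tau=(1+\tau^2)/2=\tau+\tau^2$.

## 2 Hardness

This section proves Theorem 1 and Theorem 3(2). We construct a game in which all players look alike, although a hidden half of them should be paid more than the rest. Lemma 6 shows that the least core value is at most about $\theta$. Lemma 7 shows that an allocation which does not reveal the hidden half has largest excess about 1 or more.

Decreasing $\epsilon$ only strengthens the claims, so we assume it is rational. Put $\gamma:=\epsilon/30$ and $\eta:=\gamma^2$.

### 2.1 Games with a Hidden Partition

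Let $n=2k$ with $k\ge1/\gamma$, and let $N=A\,\dot\cup\,B$ with $|A|=|B|=k$. For $S\subseteq N$, define
$$p(S):=\frac{|S|}{n},\qquad d(S):=\frac{|S\cap A|-|S\cap B|}{k}.$$
Call $S$ *balanced* if $|d(S)|\le\eta$. Let
$$h(d):=\tfrac12\operatorname{sign}(d)\,\max(|d|-\eta,0)^2,$$
and define three games, writing $p=p(S)$ and $d=d(S)$:
$$\nu_0(S):=2p(1-p),\qquad\nu_A(S):=\nu_0(S)+h(d),\qquad\nu_A^+(S):=\nu_0(S)+|h(d)|.$$
They agree on all balanced coalitions, and they vanish at $\varnothing$ and $N$. Up to scaling, $\nu_A^+$ is the function of [8].

**Lemma 5.** *The three games are submodular and non-negative, and all their marginal values lie in $[-2/k,2/k]$.*

*Proof.* Put $\xi=|S\cap A|/k$ and $\zeta=|S\cap B|/k$. Each game has the form
$$F(\xi,\zeta)=(\xi+\zeta)-\tfrac12(\xi+\zeta)^2+g(\xi-\zeta),\qquad g\in\{0,h,|h|\}.$$
In each case $g$ is continuously differentiable, $g'$ is 1-Lipschitz, and $|g'|\le1$ on $[-1,1]$. The partial derivatives of $F$ are
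$$1-\xi-\zeta\pm g'(\xi-\zeta).$$
They are non-increasing in both variables and have absolute value at most 2 on $[0,1]^2$. A marginal value is the integral of one of them over an interval of length $1/k$. This proves submodularity and the bound on marginal values.

Finally, $|d|\le2\min(p,1-p)$, so $|h(d)|\le d^2/2\le2p(1-p)$. This proves non-negativity. $\square$

Adding $2|S|/k$ makes each game non-decreasing and only translates the allocations. The last sentence of Theorem 1 will therefore follow from the rest.

**Lemma 6.** *We have $z(\nu_A)\le\theta+\eta$, $z(\nu_0)\le1/2$ and $z(\nu_A^+)\ge1-\eta$.*

*Proof.* In $\nu_A$, give $\tau/k$ to each player of $A$ and $-\tau/k$ to each player of $B$. This allocation $x$ has $x(S)=\tau d(S)$, so
$$e(S,x)\le\tfrac12+h(d)-\tau d.$$
If $0\le d\le1$, the right side is at most $\frac12+\frac12d^2-\tau d$. This is convex in $d$, and hence at most $\max(\frac12,1-\tau)=\theta$. If $d<0$, put $s=\max(|d|-\eta,0)$. The right side is then at most
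$$\tfrac12-\tfrac12s^2+\tau(s+\eta)\le\tfrac12+\tfrac12\tau^2+\eta=\theta+\eta.$$

For $\nu_0$, use the zero allocation. For $\nu_A^+$, apply Lemma 4(1) to the 1-cover $A,B$. Both coalitions have value $\frac12+\frac12(1-\eta)^2\ge1-\eta$. $\square$

Given $x\in\mathbb R^N$, sort the players by non-decreasing $x_i$, breaking ties by a fixed ordering of $N$. We call the $n$ non-empty initial segments the *prefixes* of $x$.

**Lemma 7.** *If $x$ is in the $(1/\theta-\epsilon)$-approximate least core of $\nu_A$, then some prefix of $x$ is unbalanced.*

*Proof.* By Lemma 6 and $\epsilon\theta\ge17\gamma$,
$$\mu(x)\le(1/\theta-\epsilon)(\theta+\eta)\le1-\epsilon\theta+\eta/\theta\le1-15\gamma.\tag{1}$$
Since $\nu_A\ge0$, we get $x(S)\ge-1$ for every $S$. Since $x(N)=0$, taking complements gives $x(S)\le1$ as well.

Suppose that all prefixes are balanced. Number the players in sorted order, so that $x_1\le\dots\le x_n$. Let $t=\lceil\gamma k\rceil$, and note that $\gamma k\le t\le2\gamma k<k$. Let $L$ consist of the first $t$ players, $U$ of the last $t$, and $C$ of the others. From $x(L)\ge-1$ and $x(U)\le1$ we obtain $|x_i|\le1/t$ for all $i\in C$.

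Put $\sigma_i=1$ on $A$ and $\sigma_i=-1$ on $B$. The partial sums $D_j=\sigma_1+\dots+\sigma_j$ satisfy $|D_j|\le\eta k$. Summation by parts gives
$$\sum_{i\in C}\sigma_ix_i=D_{n-t}x_{n-t}-D_tx_{t+1}-\sum_{j=t+1}^{n-t-1}D_j(x_{j+1}-x_j)\le\frac{4\eta k}{t}\le4\gamma.$$

Now consider $S=L\cup(A\cap C)$. Using $x(C)=-x(L)-x(U)$ and $x(L)\le x(U)$, we find
$$x(S)=x(L)+\tfrac12x(C)+\tfrac12\sum_{i\in C}\sigma_ix_i\le\tfrac12\big(x(L)-x(U)\big)+2\gamma\le2\gamma.$$
On the other hand, $S$ differs from $A$ in at most $2t$ players. By Lemma 5,
$$\nu_A(S)\ge\nu_A(A)-4t/k\ge1-\eta-8\gamma\ge1-9\gamma.$$
Thus $e(S,x)\ge1-11\gamma$, contradicting (1). $\square$

### 2.2 Value Queries

*Proof of Theorem 1(1).* Split $N$ into $k$ fixed pairs. Form $A$ by choosing one player from each pair, uniformly and independently. For a fixed $S$, the number $k\,d(S)$ is a sum of at most $k$ independent uniform signs. By Hoeffding's inequality, $S$ is unbalanced with probability at most $2e^{-\eta^2k/2}$.

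Take an algorithm making at most $Q$ queries, fix its random bits, and run it on $\nu_0$. Its queries and the prefixes of its output form at most $Q+n$ sets that do not depend on $A$. If all of them are balanced, the algorithm returns the same output on $\nu_A$, and by Lemma 7 that output is incorrect.

Averaging over the random bits, the algorithm succeeds on $\nu_A$ with probability at most $2(Q+n)e^{-\eta^2k/2}$. Hence $Q=2^{\Omega(n)}$. $\square$

*Proof of the query bound in Theorem 3(2).* By Lemma 6, a correct output is at most $1-\epsilon/2$ on $\nu_0$ and at least $1-\eta>1-\epsilon/2$ on $\nu_A^+$. The runs on these two games coincide except with probability $2Qe^{-\eta^2k/2}$, which must therefore be at least $1/3$. $\square$

### 2.3 The Reduction

We now hide $A$ behind a satisfying assignment, as in [5]. We use two published results.

* **List decoding** [12]. For fixed $\eta>0$, there are polynomial-time computable injective maps $E:\{0,1\}^\ell\to\{-1,1\}^k$, with $k$ polynomial in $\ell$, that have the following property. Given $v\in\{-1,1\}^k$, one can list in deterministic polynomial time all $u$ with $\langle v,E(u)\rangle>\eta k$.
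* **Unique satisfiability** [18]. If a randomized polynomial-time algorithm distinguishes unsatisfiable formulas from formulas with exactly one satisfying assignment, then NP = RP.

*Proof of Theorem 1(2) and the circuit bound in Theorem 3(2).* Let $\varphi$ be a formula in $\ell$ variables with at most one satisfying assignment. We may assume $\ell\ge1/\gamma$, so that $k\ge1/\gamma$. Take $N=\{1,\dots,k\}\times\{-1,1\}$. To an assignment $u$, associate the half
$$A_u:=\{(i,E(u)_i):1\le i\le k\}.$$

Given $S\subseteq N$, we can compute in polynomial time a list containing every $u$ for which $S$ is unbalanced with respect to $A_u$. To see this, let
$$v_i=\mathbf 1_S(i,1)-\mathbf 1_S(i,-1),$$
so that $k\,d(S)=\langle v,E(u)\rangle$. Obtain $v^+$ and $v^-$ from $v$ by replacing all zeros with $1$ and with $-1$, respectively. Then $v=(v^++v^-)/2$. If $|d(S)|>\eta$, one of the four words $\pm v^+,\pm v^-$ has inner product greater than $\eta k$ with $E(u)$. It suffices to decode these four words.

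Define a game as follows. On input $S$, compute this list and test its members against $\varphi$. Return $\nu_{A_u}(S)$ if a satisfying assignment $u$ is found, and $\nu_0(S)$ otherwise. A circuit for this procedure can be built in polynomial time.

If $\varphi$ is unsatisfiable, the circuit computes $\nu_0$. If $u$ is its unique satisfying assignment, the circuit computes $\nu_{A_u}$, because $u$ can be missed only when $S$ is balanced. In both cases the game is submodular.

Run the supposed algorithm on this circuit, and compute the list for each prefix of its output. If $\varphi$ is satisfiable and the algorithm succeeds, Lemma 7 shows that one of the lists contains the satisfying assignment. This distinguishes the two cases, so NP = RP.

For the least core value, use $\nu^+_{A_u}$ in place of $\nu_{A_u}$, and distinguish the two cases by Lemma 6. $\square$

The lower bound also limits approximation in norm. Two allocations satisfy $|x(S)-x^*(S)|\le\frac12\|x-x^*\|_1$ for every $S$. Hence Theorem 1 applies to finding an allocation within $\ell_1$-distance $(\sqrt2-2\epsilon)z(\nu)$ of the least core, and in particular of the prenucleolus.

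## 3 Positive Results

Throughout this section, $\nu$ is submodular with $\nu(N)=0$, and $z:=z(\nu)$.

The vectors we first construct need not sum to zero. For $\alpha\in[0,1]$ and arbitrary $x\in\mathbb R^N$, define
$$e_\alpha(S,x):=\nu(S)-x(S)+\alpha\,x(N),\qquad\mu_\alpha(x):=\max_{S\subseteq N}e_\alpha(S,x).$$
For allocations, $\mu_\alpha=\mu$. Our plan is to find a vector with small $\mu_\alpha$ for each $\alpha$ on a fine grid. The next lemma combines these vectors into one allocation.

**Lemma 8 (Interpolation).** *Let $0=\alpha_0\le\alpha_1\le\dots\le\alpha_M=1$ have consecutive differences at most $\delta$. Suppose vectors $x^0,\dots,x^M$ satisfy $\mu_{\alpha_i}(x^i)\le\beta$ and $|x^i(N)|\le D$. From these vectors alone, one can compute in polynomial time an allocation $x$ with $\mu(x)\le\beta+\delta D$.*

*Proof.* If $x^0(N)\le0$, raise all entries of $x^0$ equally until they sum to zero. No excess increases, so the result has $\mu\le\mu_0(x^0)\le\beta$.

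If $x^M(N)\ge0$, lower all entries of $x^M$ equally until they sum to zero. Each excess increases by at most $x^M(N)$, so the result has $\mu\le\mu_1(x^M)\le\beta$.

Otherwise $x^i(N)>0\ge x^{i+1}(N)$ for some $i$. Choose $\lambda\in[0,1]$ so that $x=\lambda x^i+(1-\lambda)x^{i+1}$ sums to zero. For every $S$,
$$e(S,x)\le\beta-\lambda\alpha_i\,x^i(N)-(1-\lambda)\alpha_{i+1}\,x^{i+1}(N)=\beta+(\alpha_{i+1}-\alpha_i)\,\lambda\,x^i(N)\le\beta+\delta D.\qquad\square$$

It is enough to handle $\alpha\le1/2$. To see this, define the *mirror game* $\bar\nu(S):=\nu(N\setminus S)$. It is submodular and vanishes at $\varnothing$ and $N$. For every vector $x$,
$$\bar\nu(S)-x(S)+\alpha\,x(N)=e_{1-\alpha}(N\setminus S,-x).\tag{2}$$
Thus $\mu_\alpha(x)$ in the mirror game equals $\mu_{1-\alpha}(-x)$ in the original game. In particular, $z(\bar\nu)=z$.

### 3.1 The Filling Procedure

Let $K\ge2$ be even. Start with $K$ empty sets $R_1,\dots,R_K$, and perform rounds $j=1,\dots,K$.

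> **Round $j$.** Process the players one at a time. Among the sets not containing player $i$, choose one for which $\nu(R_l+i)-\nu(R_l)$ is largest. Add $i$ to that set, and record this marginal value as $y^j_i$.

The procedure uses $O(nK^2)$ value queries. Let $R^j_l$ denote $R_l$ after round $j$, with $R_l^0=\varnothing$, and put
$$\Phi_j:=\sum_{l=1}^K\nu(R^j_l).$$
Then $y^j(N)=\Phi_j-\Phi_{j-1}$. The sets $R^j_1,\dots,R^j_K$ form a $j$-cover, so Lemma 4, with $S=\varnothing$ in part (2), gives
$$0\le\Phi_j\le Kz.\tag{3}$$

The analysis rests on two inequalities. The first says that a large excess forces $\Phi_j$ to be large. The second says that large excesses and a large $\Phi_j$ together force $z$ to be large.

**Lemma 9.** *For all $S\subseteq N$ and $1\le j\le K$, we have $(K-j)\,e(S,y^j)\le\Phi_j$.*

*Proof.* Suppose $i\notin R^j_l$. When $i$ was placed in round $j$, the set $R_l$ was a candidate, and at that time it was a subset of $R^j_l$. The greedy choice and submodularity give $\nu(R^j_l+i)-\nu(R^j_l)\le y^j_i$. Therefore
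$$\nu(R^j_l\cup S)\le\nu(R^j_l)+y^j(S\setminus R^j_l).$$
Each player is missing from exactly $K-j$ of the sets. Summing over $l$ and applying Lemma 4(2), we obtain
$$(K-j)\,\nu(S)\le\Phi_j+(K-j)\,y^j(S).\qquad\square$$

**Lemma 10.** *For all $S\subseteq N$ and integers $0\le a\le b\le K$,*
$$\Phi_b+\sum_{j=a+1}^be(S,y^j)\le(K+b-a)\,z.$$

*Proof.* Let $T_l:=R^a_l\cup(R^b_l\setminus S)$. Rebuild $R^b_l$ from $T_l$ by adding the missing players in the order in which the procedure inserted them.

Consider such a player $i$. It lies in $S$ and was inserted into $R_l$ in some round $j$ with $a<j\le b$. When we add it, the current set contains every player inserted into $R_l$ before $i$. Its marginal value is therefore at most $y^j_i$. Each pair $(i,j)$ with $i\in S$ and $a<j\le b$ occurs for exactly one $l$, so
$$\Phi_b\le\sum_l\nu(T_l)+\sum_{j=a+1}^by^j(S).$$

Players outside $S$ lie in $b$ of the sets $T_l$, and players of $S$ lie in $a$ of them. Hence $T_1,\dots,T_K$, together with $b-a$ copies of $S$, form a $b$-cover. By Lemma 4(1),
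$$\sum_l\nu(T_l)+(b-a)\,\nu(S)\le(K+b-a)\,z.$$
Adding the two inequalities proves the lemma. $\square$

Now fix $\alpha\in[0,1/2]$. Define vectors $w^j$ and numbers $\psi_j$ by $w^0=0$, $\psi_0=0$ and
$$w^j:=\frac{u\,(\alpha w^{j-1}+y^j)}{1+\alpha u},\qquad\psi_j:=\frac{u\,(\alpha\psi_{j-1}+1)}{1+\alpha u},\qquad\text{where }u=K-j.\tag{4}$$
Thus $w^j$ is a non-negative combination of $y^1,\dots,y^j$ whose coefficients sum to $\psi_j$.

**Lemma 11.** *For all $S\subseteq N$ and $0\le j\le K$,*
$$\psi_j\,\nu(S)-w^j(S)+\alpha\,w^j(N)\le\Phi_j.$$

*Proof.* Add $\alpha u\,y^j(N)=\alpha u(\Phi_j-\Phi_{j-1})$ to both sides of Lemma 9 and rearrange. This gives
$$\Phi_j\ge\frac{u\,\big(\alpha\Phi_{j-1}+e_\alpha(S,y^j)\big)}{1+\alpha u}.$$
By (4), the left side of the claimed inequality satisfies the same recursion with equality. Both sides vanish for $j=0$, so the lemma follows by induction. $\square$

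### 3.2 Approximating the Least Core

For integers $0\le a<b\le K$, define
$$W:=(b-a)+\alpha\psi_a+(1-\alpha)\psi_b,\qquad x^\alpha:=\frac1W\Big(\sum_{j=a+1}^by^j+\alpha w^a+(1-\alpha)w^b\Big).$$
The vector $x^\alpha$ is a convex combination of $y^1,\dots,y^K$.

**Lemma 12.** *We have $\mu_\alpha(x^\alpha)\le\dfrac{K+b-a}{W}\,z$.*

*Proof.* Since $\sum_{j=a+1}^by^j(N)=\Phi_b-\Phi_a$, Lemma 10 can be written as
$$\sum_{j=a+1}^be_\alpha(S,y^j)+\alpha\Phi_a+(1-\alpha)\Phi_b\le(K+b-a)\,z.$$
Bound $\Phi_a$ and $\Phi_b$ from below by Lemma 11. The left side then becomes $W\,e_\alpha(S,x^\alpha)$. $\square$

It remains to choose $a$ and $b$. This choice does not depend on the game. Put $r:=1/\sqrt2$ and take
$$(a,b):=\begin{cases}(0,\;K/2),&0\le\alpha<1/4,\\[2pt]\big(\lfloor(1-r)K\rfloor,\;K-\lfloor(1-r)K\rfloor\big),&1/4\le\alpha\le1/2.\end{cases}\tag{5}$$

**Lemma 13.** *With the choice (5), $W\ge\theta\,(K+b-a)-28$.*

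*Proof.* Since $\tau=1-\theta$, we must show
$$\tau(b-a)+\alpha\psi_a+(1-\alpha)\psi_b\ge\theta K-28.\tag{6}$$
Induction on (4) gives
$$(1-\alpha)\psi_j=K-j-K\Pi_j,\qquad\text{where }\ \Pi_j:=\prod_{u=K-j}^{K-1}\frac{\alpha u}{1+\alpha u}.$$

Suppose first that $m:=1/\alpha$ lies in $[2,4]$, and write $q=1-j/K$. By Bernoulli's inequality,
$$\frac{\alpha u}{1+\alpha u}=1-\frac m{u+m}\le\Big(\frac{u+m-1}{u+m}\Big)^m.$$
The resulting product telescopes. Since $s\mapsto s^m$ is $m$-Lipschitz on $[0,1]$,
$$\Pi_j\le\Big(\frac{K-j+m-1}{K+m-1}\Big)^m\le q^m+\frac{m(m-1)}K.$$
Consequently,
$$(1-\alpha)\psi_j\ge K(q-q^m)-12.\tag{7}$$
As $\Pi_j$ is non-decreasing in $\alpha$, inequality (7) also holds for $\alpha<1/4$ if $m$ is replaced by 4.

*Case I: $\alpha<1/4$.* By (7), the left side of (6) is at least
$$K\big(\tfrac\tau2+\tfrac7{16}\big)-12.$$
This suffices because $\tau/2+7/16>0.64>\theta$.

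*Case II: $1/4\le\alpha\le1/2$.* Here $b-a\ge(2r-1)K=\tau K$. The values of $q$ at $j=a$ and $j=b$ lie in $[r,r+1/K]$ and $[1-r-1/K,1-r]$, respectively. The derivative of $q-q^m$ lies in $[-3,1]$ on $[0,1]$, and $\alpha/(1-\alpha)=1/(m-1)\le1$. Thus (7) gives
$$\alpha\psi_a\ge K\,G(m)-15,\qquad(1-\alpha)\psi_b\ge K\,H(m)-13,$$
where
$$G(m):=\frac{r-r^m}{m-1},\qquad H(m):=(1-r)-(1-r)^m.$$
Since $\theta=\tau^2+\tau$, it suffices to prove that $G(m)+H(m)\ge\tau$ on $[2,4]$.

At $m=2$ we have equality, as $2r(1-r)=\tau$. Let $\Lambda=\ln\sqrt2$. The formula
$$G(m)=r\int_0^\Lambda e^{-(m-1)s}\,ds$$
shows that $G$ is convex, with $G'(2)=-r\big(1-(1+\Lambda)r\big)>-0.034$. The function $H$ is concave, and its chord over $[2,4]$ has slope
$$\tfrac12\big((1-r)^2-(1-r)^4\big)>0.039.$$
Hence $G(m)+H(m)\ge\tau+0.005\,(m-2)\ge\tau$ on $[2,4]$. $\square$

We now assemble the algorithm.

*Proof of Theorem 2.* Let $K$ be the smallest even integer with $K\ge161/\epsilon$, and put $\delta=1/K^2$.

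1. Run the filling procedure once on $\nu$ and once on $\bar\nu$.
2. For each $\alpha\in\{0,\delta,2\delta,\dots,1/2\}$, compute $x^\alpha$ from the first run and the corresponding vector $\bar x^\alpha$ from the second, using (5).
3. Assign the parameter $\alpha$ to $x^\alpha$ and the parameter $1-\alpha$ to $-\bar x^\alpha$. Sort these vectors by parameter, and return the allocation given by Lemma 8.

The parameters run from 0 to 1 in steps of at most $\delta$, with $1/2$ occurring twice. By Lemmas 12 and 13 and by (2), the hypothesis of Lemma 8 holds with
$$\beta=\frac z{\theta-28/K}\le\Big(\frac1\theta+\frac{160}K\Big)z,$$
where the last inequality uses $K\ge100$.

By (3), every recorded vector $y^j$ has $|y^j(N)|\le Kz$. The same holds for convex combinations of these vectors, so we may take $D=Kz$. The output therefore satisfies
$$\mu(x)\le\Big(\frac1\theta+\frac{161}K\Big)z\le\Big(1+\frac1{\sqrt2}+\epsilon\Big)z.$$

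Only Step 1 makes queries, and it makes $O(nK^2)$ of them. The other steps use $O(nK^3)$ arithmetic operations on rationals of polynomial encoding length. $\square$

### 3.3 Approximating the Least Core Value

*Proof of Theorem 3(1).* Let $K$ be the smallest even integer with $K\ge3/\epsilon$. Run the filling procedure on $\nu$ and on $\bar\nu$, and let $Z$ be the largest value of $\Phi_j/K$ seen in either run. By (3), $Z\le z$. We show that $z\le(2+3/K)Z$, so that we may output $(2+3/K)Z$.

Fix $\alpha\in[0,1/2]$ and put $\chi_j:=2j(K-j)/(K+1)$. For $1\le j\le K/2$ and $u=K-j$, we have $\chi_j\ge\chi_{j-1}$. Hence
$$\chi_j+\alpha u(\chi_j-\chi_{j-1})\le\chi_j+\tfrac12u(\chi_j-\chi_{j-1})=u.$$
Comparing this with (4), induction gives $\psi_j\ge\chi_j$ for $j\le K/2$. In particular, $\psi_{K/2}\ge K^2/(2(K+1))$.

By Lemma 11, the vector $x=w^{K/2}/\psi_{K/2}$ satisfies
$$\mu_\alpha(x)\le\frac{\Phi_{K/2}}{\psi_{K/2}}\le\Big(2+\frac2K\Big)Z.$$
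It is a convex combination of the $y^j$, so $|x(N)|\le KZ$. By (2), the mirror run supplies such vectors for $\alpha\in[1/2,1]$. Lemma 8, with $\delta=1/K^2$, now yields an allocation whose largest excess is at most $(2+3/K)Z$. $\square$

## 4 Conclusion

We have shown that the approximation threshold for the least core of submodular profit games and supermodular cost games is $1+1/\sqrt2$, while the threshold for the least core value is 2. Both are approached deterministically with a number of value queries linear in the number of players.

It remains open whether the factor $1+1/\sqrt2$ can be attained in polynomial time without the additive $\epsilon$, and whether the assumption NP ≠ RP can be weakened to P ≠ NP. It would also be interesting to find the thresholds for explicit subclasses, such as coverage games, and to determine the exact factor achieved by the Shapley value.
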